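\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\XX}{{\mathfrak X}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline\partial}
\newcommand{\ddbt}{\sqrt{-1}\,\partial_t\overline\partial_t}
\newcommand{\ka}{K\"ahler }
\newcommand{\ke}{K\"ahler-Einstein }
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[K\"ahler-Einstein metrics in a Kuranishi family]{On K\"ahler-Einstein Metrics in the Kuranishi Family of a Fano Manifold}
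\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao, Sun, Yau and Zhang proved that all small deformations of a Fano \ke manifold are \ke exactly when the connected automorphism group, or just its dimension, is constant in the Kuranishi family. We give a short proof which uses neither $K$-stability, nor extremal metrics, nor the divergence gauge. The main step is an elementary $C^0$ estimate for \ka metrics whose Ricci curvature is greater than $1-\eps$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In order to study moduli spaces by means of \ke metrics, one has to know when such a metric survives a small change of the complex structure. For a Fano manifold without holomorphic vector fields it always does, by a theorem of Koiso \cite{koiso}. When there are holomorphic vector fields, the answer depends on the direction of the deformation. Sz\'ekelyhidi \cite{sz10} and Br\"onnle \cite{bro} related it to polystability under the action of the automorphism group on the Kuranishi space.

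Cao, Sun, Yau and Zhang \cite{csyz} determined when the metric survives in every direction. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[\cite{csyz}]\label{main}
Let $(X_0,\omega_0)$ be a Fano \ke manifold, and let $\pi:\XX\to B$, $X_t=\pi^{-1}(t)$, be its Kuranishi family with respect to $\omega_0$, over a sufficiently small ball $B$. The following are equivalent:
\begin{enumerate}
\item every $X_t$, $t\in B$, carries a \ke metric;
\smallskip
\item $h^0(X_t,T^{1,0}X_t)$ is constant on $B$;
\smallskip
\item $\Aut_0(X_t)\cong\Aut_0(X_0)$ for every $t\in B$;
\smallskip
\item the group $G=\Isom_0(X_0,\omega_0)$ acts trivially on $H^{0,1}(X_0,T^{1,0}X_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The equivalence of (1)--(3) is Theorem 1.1, restated as Theorem 3.1, of \cite{csyz}. Condition (4) is the intermediate step of the proof given there; see also \cite[Theorem 3.1]{csz}. From that proof we retain this step, the restriction to an eigenline when (4) fails, and the dimension count which gives (3).
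\end{remark}

The argument of \cite{csyz}, which Futaki \cite{fut23} follows in his extension to weighted solitons, has three substantial ingredients. The first is the equivalence of the Kuranishi and divergence gauges, from which a formula for a Ricci potential on $X_t$ is derived. The second is the deformation theory of extremal metrics \cite{ls,rst}. The third, and the deepest, is the theorem of Tian \cite{tian97} and Berman \cite{ber} that \ke manifolds are $K$-polystable.

We use none of them. In place of the first two, we apply the implicit function theorem directly to the Monge-Amp\`ere equation, and remove the finite dimensional error by Stokes' theorem. In place of the third, we prove the following estimate.

\begin{theorem}\label{close}
Let $Y$ be a Fano manifold with a \ka form $\omega$ such that $\Ric(\omega)=\omega$. For each $r>0$ there is $\eps\in(0,1)$ with the following property. If $\eta\in2\pi c_1(Y)$ is a \ka form with $\Ric(\eta)>(1-\eps)\eta$, then for some $\sigma\in\Aut_0(Y)$,
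\[
\sigma^*\eta=\omega+\ddb u\qquad\text{with}\quad\osc u<r.
\]
\end{theorem}

The point of the proof is that the inequality $\log\lambda\le\lambda-1$ makes $(\Delta+1)u$ almost nonnegative. Its $L^1$ norm is then almost its integral, which is quadratically small in $u$. This excludes metrics at distance exactly $r$ from the orbit of $\omega$, and connectedness excludes those farther away. By the Arzel\`a-Ascoli theorem it follows that a \ke manifold cannot jump to a different \ke manifold (Corollary \ref{nojump}).

\begin{remark}
Corollary \ref{nojump} is not new. It is a special case of a theorem of Chen and Sun \cite{cs}, proved with the Calabi flow, the \L ojasiewicz inequality and geodesic rays. We prove it because it carries the difficulty of Theorem \ref{main}. The closest precedent for Theorem \ref{close} that we know is the estimate near the end of Aubin's continuity path in the proof of the Moser-Trudinger inequality \cite{tian97,pssw}, which rests on smoothing by the Ricci flow. Making a potential orthogonal to the first eigenspace by an automorphism is an idea of Bando and Mabuchi \cite{bm}, and our use of the Chern-Lu inequality is the standard one \cite[Section 7]{jmr}. In the existence part, the scheme of solving modulo the kernel and then using the Futaki invariant \cite{fut83} is that of LeBrun and Simanca \cite{ls}. The description of this invariant as an equivariant Chern number goes back to Futaki and Morita \cite{fm}; see also \cite{bv}.
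\end{remark}

\begin{remark}
The results that we quote are stated in Section \ref{kur} and in (A)--(C) of Section \ref{est}. All of them were known by 1987. The strongest is the unique solvability of Aubin's equation \emph{before} its endpoint \cite{bm}. This property does not detect \ke metrics: by \cite[Theorem 1 and Section 3]{sz11} it is shared by the small deformations of $X_0$ which have none.
\end{remark}

In Section \ref{kur} we recall the Kuranishi family and show that $h^0$ drops along a line when (4) fails. Section \ref{est} contains the proofs of Theorem \ref{close} and its corollary. In Section \ref{exist} we construct the \ke metrics when (4) holds and complete the proof of Theorem \ref{main}.

\section{The Kuranishi Family}\label{kur}

This section fixes the notation and describes the action of the isometry group on the Kuranishi family. All \ke forms are normalized by $\Ric(\omega)=\omega$. We put $\Delta_\omega u=\tr_\omega\ddb u$, which is half the Laplacian of the Riemannian metric $\omega(\cdot,J\cdot)$, and we abbreviate $h^0(Y,T^{1,0}Y)$ to $h^0(Y)$.

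\begin{theorem}[Matsushima \cite{mat}, Calabi \cite{cal}]\label{mats}
Let $(Y,J,\omega)$ be a Fano \ke manifold and let
\[
\Lambda=\{f\in C^\infty(Y,\R)\mid(\Delta_\omega+1)f=0\}.
\]
The compact group $\Isom_0(Y,\omega)$ acts holomorphically, its Lie algebra is $\{J\nabla f\mid f\in\Lambda\}$, and its complexification is $\Aut_0(Y)$. In particular, $h^0(Y)=\dim_\R\Isom_0(Y,\omega)$.
\end{theorem}

Let $X_0=(X,J_0)$ be a Fano manifold of dimension $n$ with \ke form $\omega_0$. Let $V\cong H^{0,1}(X_0,T^{1,0}X_0)$ be the space of harmonic Beltrami differentials with its $L^2$ norm, and let $B\subset V$ be a small ball about $0$. We recall Kuranishi's construction \cite{ku}, \cite[Chapter 4]{mk}. If $\mathbb G$ denotes the Green operator, the equation
\begin{equation}\label{kueq}
\varphi(t)=t+\tfrac12\,\overline\pa^*\mathbb G\,[\varphi(t),\varphi(t)],\qquad t\in B,
\end{equation}
has a unique convergent power series solution with $\varphi(0)=0$. Since $H^{0,2}(X_0,T^{1,0}X_0)=0$ by Nakano's vanishing theorem, the forms $dz^k+\varphi^k_{\bar l}(t)\,d\bar z^l$ span the $(1,0)$-forms of a complex structure $J_t$ on $X$. Together with the $(1,0)$-forms of $B$, they define a complex structure on $\XX=X\times B$. The projection $\pi:\XX\to B$ is a proper holomorphic submersion with fibers $X_t=(X,J_t)$, and its Kodaira-Spencer map at $0$ is the identity of $V$.

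We use two consequences of Grauert's theorem \cite{gr}. The function $h^0(X_t)$ is upper semicontinuous, so we may assume that
\begin{equation}\label{usc}
h^0(X_t)\le h^0(X_0)\qquad\text{for all }t\in B.
\end{equation}
If it is constant on a disc through $0$, then every holomorphic vector field on $X_0$ extends to a holomorphic vector field, tangent to the fibers, on the family over a smaller disc.

Given a volume form $\Omega$ on $X$, let $w$ be its density in holomorphic coordinates of $X_t$, and put
\[
\rho_t(\Omega)=-\ddbt\log w\in2\pi c_1(X_t).
\]
Thus $\rho_t(\eta^n)=\Ric(\eta)$ for a \ka form $\eta$ on $X_t$. Set $\Omega_0=\omega_0^n$ and $\chi_t=\rho_t(\Omega_0)$. The forms $\chi_t$ depend smoothly on $t$, and $\chi_0=\omega_0$. Hence, for $B$ small, $\chi_t$ is a \ka form and $X_t$ is Fano.

Each $\sigma\in G=\Isom_0(X_0,\omega_0)$ acts unitarily on $V$ and commutes with the operations in \eqref{kueq}. By uniqueness, $\sigma_*\varphi(t)=\varphi(\sigma_*t)$. Therefore $G$ acts holomorphically on $\XX$ by $(x,t)\mapsto(\sigma(x),\sigma_*t)$. If the action on $V$ is trivial, then $G$ preserves every $J_t$. In the opposite case we have the following.

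\begin{lemma}\label{line}
If $G$ acts nontrivially on $V$, there are a nonzero $e\in V$ and a Fano manifold $Y$ with $h^0(Y)<h^0(X_0)$ such that $X_{\tau e}\cong Y$ whenever $\tau e\in B$ and $\tau\ne0$.
\end{lemma}

\begin{proof}
As $G$ is connected, some element $\xi$ of its Lie algebra $\g$ acts on $V$ by a nonzero skew-Hermitian operator. Let $e$ be an eigenvector with nonzero eigenvalue, and let $\XX'$ be the restriction of $\XX$ to the disc of points $\tau e\in B$. The flow of $\xi$ preserves $\XX'$ and rotates the disc. So a constant multiple of the $(1,0)$-part of its generator is a holomorphic vector field $Z$ on $\XX'$ with
\[
\pi_*Z=\tau\,\pa/\pa\tau.
\]
The fibers are compact, so the complex flow of $Z$ identifies each fiber over $\tau\ne0$ with all nearby fibers. The punctured disc being connected, all these fibers are biholomorphic to one manifold $Y$.

Suppose that $h^0(Y)=h^0(X_0)$. The field $Z$ is tangent to $X_0$, so $Z|_{X_0}$ extends to a holomorphic vector field $W$ tangent to the fibers of $\XX'$ near $X_0$. Then $(Z-W)/\tau$ is a holomorphic lift of $\pa/\pa\tau$. Hence the Kodaira-Spencer class $e$ vanishes, which is absurd. The lemma now follows from \eqref{usc}.
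\end{proof}

\section{Metrics with Ricci Curvature Greater than $1-\eps$}\label{est}

In this section $(Y,\omega)$ is a Fano \ke manifold of dimension $n$, $\Delta=\Delta_\omega$, and $\Lambda$ is as in Theorem \ref{mats}. Norms and orthogonality refer to the probability measure $d\nu=\omega^n/\int_Y\omega^n$, and $C$ denotes constants which depend only on $(Y,\omega)$. For a function $u$ we write $\omega_u=\omega+\ddb u$. Let $\KK$ be the set of \ka forms in $2\pi c_1(Y)$, and for $0<\eps<1$ let
\[
\RR_\eps=\{\eta\in\KK\mid\Ric(\eta)>(1-\eps)\eta\}.
\]
This set contains $\omega$ and is invariant under $\Aut_0(Y)$. We quote three classical facts.

\begin{enumerate}
\item[(A)] (Bando-Mabuchi \cite[Theorems A and 5.7]{bm}.) For each $\alpha\in\KK$ and $0<\eps<1$, Aubin's equation $\Ric(\eta)=(1-\eps)\eta+\eps\alpha$ has exactly one solution $\eta\in\KK$.
\smallskip
\item[(B)] (H\"ormander, Tian \cite[Proposition 2.1]{tian87}.) There is $a>0$ such that $\int_Ye^{-av}d\nu\le C$ whenever $\omega_v\in\KK$ and $\sup v=0$.
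\smallskip
\item[(C)] (Chern-Lu \cite{lu}; see \cite[Section 7]{jmr}.) If $\alpha,\beta$ are \ka forms, $\Ric(\beta)\ge0$, and the bisectional curvature of $\alpha$ is at most $A\ge0$, then $\Delta_\beta\log\tr_\beta\alpha\ge-A\tr_\beta\alpha$.
\end{enumerate}

The elements of $\RR_\eps$ are precisely the solutions in (A). If $\eta=\omega_u$ and $\alpha=\omega_v$, then after adding a constant to $u$ the equation reads
\begin{equation}\label{ma}
\omega_u^n=e^{-(1-\eps)u-\eps v}\,\omega^n.
\end{equation}
The proof of Theorem \ref{close} needs three simple observations.

\begin{lemma}\label{tools}
\mbox{}
\begin{enumerate}
\item[(a)] Every $\eta\in\RR_\eps$ is joined to $\omega$ by a path in $\RR_\eps$ whose potentials vary continuously in $C^0$.
\smallskip
\item[(b)] If $\alpha$ and $\beta=\alpha+\ddb u$ are as in {\rm(C)}, then $\alpha\le n(A+1)e^{(A+1)\osc u}\beta$.
\smallskip
\item[(c)] If $r$ is small, $\omega_u\in\KK$ and $\|u\|_\infty\le r$, then there is $\sigma\in\Aut_0(Y)$ such that $\sigma^*\omega_u=\omega_{u'}$ with $u'\perp\Lambda$ and $\|u'\|_\infty\le Cr$.
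\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\eta=\omega_u$ solve \eqref{ma}. Replace $v$ by $sv$, $0\le s\le1$, and let $u_s$ be the solution given by (A). Then $\eta_s=\omega_{u_s}$ lies in $\RR_\eps$, $u_0=0$ and $u_1=u$. The linearization of the equation at $u_s$ is $\Delta_{\eta_s}+1-\eps$. It is invertible, since by the Bochner formula $\Ric(\eta_s)>(1-\eps)\eta_s$ forces the positive eigenvalues of $-\Delta_{\eta_s}$ to exceed $1-\eps$ (this is Aubin's openness argument \cite{aub}). By the implicit function theorem and uniqueness, $u_s$ is continuous in $s$.

(b) Since $\Delta_\beta u=n-\tr_\beta\alpha$, (C) gives
\[
\Delta_\beta\big(\log\tr_\beta\alpha-(A+1)u\big)\ge\tr_\beta\alpha-n(A+1).
\]
So $\tr_\beta\alpha\le n(A+1)$ at a maximum point of the function in parentheses, and the claim follows.

(c) For $f\in\Lambda$, the flow $\sigma_s$ of $\frac12\nabla f$ lies in $\Aut_0(Y)$ by Theorem \ref{mats}. The Lie derivative of $\omega$ along $\frac12\nabla f$ is $\ddb f$, so
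\[
\sigma_1^*\omega_u=\omega_{u^f},\qquad u^f=u\circ\sigma_1+\int_0^1f\circ\sigma_s\,ds.
\]
As $\Lambda$ is finite dimensional, $|f\circ\sigma_s-f|\le\frac12\sup|\nabla f|^2\le C\|f\|_\infty^2$ for $0\le s\le1$. If $P$ is the orthogonal projection onto $\Lambda$, we obtain
\[
\|P(f-u^f)\|_\infty\le C_1\big(r+\|f\|_\infty^2\big),\qquad C_1=C_1(Y,\omega).
\]
When $4C_1^2r\le1$, the continuous map $f\mapsto f-Pu^f$ therefore sends the ball $\{\|f\|_\infty\le2C_1r\}$ of $\Lambda$ to itself. By Brouwer's theorem it has a fixed point $f$. Then $Pu^f=0$ and $\|u^f\|_\infty\le r+2C_1r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{close}]
For $\eta\in\KK$ put
\[
d(\eta)=\inf\{\osc u\mid\omega_u=\sigma^*\eta\text{ for some }\sigma\in\Aut_0(Y)\}.
\]
This function is $\Aut_0(Y)$-invariant, vanishes at $\omega$, and satisfies $|d(\omega_u)-d(\omega_{u'})|\le\osc(u-u')$. We must show that $d<r$ on $\RR_\eps$ for some $\eps$, and we may assume that $r$ is small.

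If this fails, Lemma \ref{tools}(a) and the intermediate value theorem give $\eps_j\to0$ and $\eta_j\in\RR_{\eps_j}$ with $d(\eta_j)=r$. After applying an automorphism, $\eta_j$ has a potential of oscillation less than $2r$, hence one of sup norm at most $r$. By Lemma \ref{tools}(c) we may then assume that
\begin{equation}\label{gauge}
\eta_j=\omega_{u_j},\qquad u_j\perp\Lambda,\qquad r\le\osc u_j\le Cr.
\end{equation}
Constants are orthogonal to $\Lambda$, so \eqref{gauge} is unaffected by adding a constant to $u_j$. We choose the constant so that \eqref{ma} holds for $u_j$, $\eps_j$ and some $v_j$ with $\omega_{v_j}\in\KK$ and $\sup v_j=0$.

We first extract a limit. Fix $p>n$. By (B) and Jensen's inequality, for large $j$,
\[
1\le\int_Ye^{-p\eps_jv_j}d\nu\le C^{p\eps_j/a}\longrightarrow1.
\]
Since $(x-1)^p\le x^p-1$ for $x\ge1$, it follows that $e^{-\eps_jv_j}\to1$ in $L^p$. Integrating \eqref{ma} gives
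\begin{equation}\label{mass}
\int_Ye^{-(1-\eps_j)u_j}e^{-\eps_jv_j}d\nu=1.
\end{equation}
By the mean value theorem there are points $x_j$ with $u_j(x_j)\to0$, so $\|u_j\|_\infty\le Cr+o(1)$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\eta_j$ with respect to $\omega$. By Lemma \ref{tools}(b) they are all at least $1/C$, whence
\[
0<n+\Delta u_j=\sum_k\lambda_k\le C\prod_k\lambda_k=Ce^{-(1-\eps_j)u_j-\eps_jv_j}.
\]
Thus $\Delta u_j$ is bounded in $L^p$. So $u_j$ is bounded in $W^{2,p}$, which embeds compactly in $C^0$, and a subsequence converges uniformly to a function $u$. By \eqref{gauge} and \eqref{mass},
\begin{equation}\label{limit}
\osc u\ge r,\qquad\|u\|_\infty\le Cr,\qquad\int_Ye^{-u}d\nu=1.
\end{equation}

Next we show that $u=0$. From $\lambda-1\ge\log\lambda$ and \eqref{ma} we get
\[
(\Delta+1)u_j\ge\sum_k\log\lambda_k+u_j=\eps_j(u_j-v_j)\ge\eps_ju_j.
\]
So the negative part of $(\Delta+1)u_j$ tends to $0$ uniformly, and
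\[
\|(\Delta+1)u_j\|_{L^1}=\int_Y(\Delta+1)u_j\,d\nu+o(1)=\int_Yu\,d\nu+o(1).
\]
The inverse of $\Delta+1$ on $\Lambda^\perp$, extended by zero on $\Lambda$, is symmetric and maps $L^p$ boundedly to $W^{2,p}\subset C^0$. It is therefore bounded on $L^\infty$ and, by duality, on $L^1$. Since $u_j\perp\Lambda$, this gives $\|u_j\|_{L^1}\le C\|(\Delta+1)u_j\|_{L^1}$. We let $j\to\infty$ and use \eqref{limit}, together with $e^{-x}-1+x\le x^2$ for $|x|\le1$:
\[
\|u\|_{L^1}\le C\int_Yu\,d\nu=C\int_Y\big(e^{-u}-1+u\big)d\nu\le C\int_Yu^2d\nu\le Cr\|u\|_{L^1}.
\]
The constants do not depend on $r$. For small $r$ we conclude that $u=0$, which contradicts $\osc u\ge r$.
\end{proof}

We apply this to the family of Section \ref{kur}.

\begin{corollary}\label{nojump}
If a Fano \ke manifold $(Y,\omega)$ is biholomorphic to $X_{t_j}$ for a sequence $t_j\to0$, then it is biholomorphic to $X_0$.
\end{corollary}

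\begin{proof}
Let $\eps$ be given by Theorem \ref{close} with $r=1$. The \ka structures $(J_{t_j},\chi_{t_j})$ converge smoothly to $(J_0,\omega_0)$. So their curvatures are uniformly bounded, and $\Ric(\chi_{t_j})>(1-\eps)\chi_{t_j}$ for large $j$. By Theorem \ref{close} we can choose biholomorphisms $F_j:Y\to X_{t_j}$ such that $F_j^*\chi_{t_j}=\omega_{u_j}$ with $\osc u_j<1$. Lemma \ref{tools}(b), applied to this form and $\omega$ in both orders, gives
\[
M^{-1}\omega\le F_j^*\chi_{t_j}\le M\omega
\]
with $M$ independent of $j$. Thus the $F_j$ are uniformly bi-Lipschitz as maps from $Y$ onto $X$. By the Arzel\`a-Ascoli theorem, a subsequence of the holomorphic maps $F_j:Y\to\XX$ converges uniformly, and the limit is an injective holomorphic map $Y\to X_0$. Both manifolds are compact, connected and of dimension $n$, so this map is a biholomorphism.
\end{proof}

\section{K\"ahler-Einstein Metrics on the Nearby Fibers}\label{exist}

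We return to the notation of Section \ref{kur}; from now on $\Delta$, $\nabla$ and $\Lambda$ refer to $(X_0,\omega_0)$. It remains to construct \ke metrics when $G$ preserves every $J_t$. The following lemma says that the Futaki invariant of $X_t$ then vanishes on $\g$.

\begin{lemma}\label{futaki}
Suppose that $G$ preserves $J_t$. For every smooth $G$-invariant volume form $\Omega$ on $X$ and every $\xi\in\g$,
\[
\int_X\dv_\Omega(J_t\xi)\,\big(\rho_t(\Omega)^n-\Omega\big)=0.
\]
\end{lemma}

\begin{proof}
Let $D$ be a $G$-invariant connection, with curvature $R$, on a $G$-equivariant complex line bundle over $X$. The difference $\mu=L_\xi-D_\xi$ between the Lie derivative and the covariant derivative of sections is multiplication by a function. On bundle valued forms $L_\xi=D\iota_\xi+\iota_\xi D+\mu$, and since $L_\xi$ commutes with $D$ we have $d\mu=\iota_\xi R$. Any other invariant connection is $D+b$ for an invariant $1$-form $b$. Along the path $D+sb$ we have $\dot R=db$ and $\dot\mu=-b(\xi)$, so Stokes' theorem gives
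\[
\frac{d}{ds}\int_X\mu R^n=\int_X\big(-b(\xi)R^n+n\,b\wedge\iota_\xi R\wedge R^{n-1}\big)=-\int_X\iota_\xi(b\wedge R^n)=0,
\]
as $b\wedge R^n$ has degree $2n+1$. Hence $\int_X\mu R^n$ depends only on the equivariant bundle.

Take the bundle $K_{X_t}$ with the Chern connection of the metric defined by $\Omega$. In holomorphic coordinates on $X_t$, let $w$ be the density of $\Omega$, let $\kappa=dz^1\wedge\dots\wedge dz^n$, and write $\xi^{1,0}=\frac12(\xi-\ii J_t\xi)=\xi^k\pa_k$. Then $D\kappa=-\pa_t\log w\otimes\kappa$ and $L_\xi\kappa=(\pa_k\xi^k)\kappa$. Since $\dv_\Omega\xi=0$, we find
\[
R=\ii\,\rho_t(\Omega),\qquad\mu=\pa_k\xi^k+\xi^k\pa_k\log w=\dv_\Omega\xi^{1,0}=-\tfrac{\ii}{2}\dv_\Omega(J_t\xi).
\]
Taking the $(n,0)$-part with respect to $J_0$ is an equivariant isomorphism of smooth bundles $K_{X_t}\to K_{X_0}$. Since $\rho_0(\Omega_0)^n=\Omega_0$, it follows that
\[
\int_X\dv_\Omega(J_t\xi)\,\rho_t(\Omega)^n=\int_X\dv_{\Omega_0}(J_0\xi)\,\Omega_0.
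\]
The right hand side vanishes by the divergence theorem, and so does $\int_X\dv_\Omega(J_t\xi)\,\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that (4) holds, so that $G$ preserves every $J_t$ and every $\chi_t$. We show that (1), (2) and (3) hold when $B$ is small. Fix $0<\gamma<1$, and let $C_G^{k,\gamma}$ be the H\"older space of $G$-invariant real functions on $X$. Consider the smooth map
\[
\Phi:B\times C_G^{2,\gamma}\to C_G^{0,\gamma},\qquad\Phi(t,u)=\frac{(\chi_t+\ddbt u)^n}{\Omega_0}-e^{-u}.
\]
It vanishes at $(0,0)$, where its derivative in $u$ is $\Delta+1$. This operator and the orthogonal projection $P$ onto $\Lambda$ commute with $G$, and $\Delta+1$ is an isomorphism from $C_G^{2,\gamma}\cap\Lambda^\perp$ to $C_G^{0,\gamma}\cap\Lambda^\perp$. The implicit function theorem, applied to $(I-P)\Phi$, gives $u_t\in C_G^{2,\gamma}$ for small $t$, depending continuously on $t$, with $u_0=0$ and
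\[
f_t:=\Phi(t,u_t)\in\Lambda.
\]
For small $t$ the form $\omega_t=\chi_t+\ddbt u_t$ is positive, so $u_t$ is smooth by elliptic regularity. With $\Omega_t=e^{-u_t}\Omega_0$ we have
\begin{equation}\label{almost}
\omega_t=\rho_t(\Omega_t),\qquad\omega_t^n-\Omega_t=f_t\,\Omega_0.
\end{equation}

Define a bilinear form on $\Lambda$ by
\[
Q_t(f,f')=\int_X\dv_{\Omega_t}(J_tJ_0\nabla f)\,f'\,\Omega_0.
\]
It is continuous in $t$. As $\dv_{\Omega_0}(-\nabla f)=-2\Delta f=2f$, the form $Q_0$ is positive definite, so $Q_t$ is nondegenerate for small $t$. On the other hand, \eqref{almost} and Lemma \ref{futaki} with $\xi=J_0\nabla f$ give $Q_t(f,f_t)=0$ for all $f\in\Lambda$. Hence $f_t=0$, and $\Ric(\omega_t)=\rho_t(\Omega_t)=\omega_t$. This proves (1).

By construction $G$ is a subgroup of $G_t=\Isom_0(X_t,\omega_t)$. By Theorem \ref{mats} and \eqref{usc},
\[
\dim G_t=h^0(X_t)\le h^0(X_0)=\dim G.
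\]
Thus $G_t=G$, and both $\Aut_0(X_t)$ and $\Aut_0(X_0)$ are complexifications of $G$. This proves (2) and (3).

Now suppose that (4) fails, and let $Y$ be given by Lemma \ref{line}. It occurs as a fiber $X_t$ for arbitrarily small $t$, and $h^0(Y)<h^0(X_0)$. So (2) and (3) fail, however small $B$ is. Moreover $Y$ is not biholomorphic to $X_0$, so by Corollary \ref{nojump} it has no \ke metric, and (1) fails as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aub} T. Aubin, \emph{R\'eduction du cas positif de l'\'equation de Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la d\'emonstration d'une in\'egalit\'e}, J. Funct. Anal. \textbf{57} (1984), 143--153.

\bibitem{bm} S. Bando and T. Mabuchi, \emph{Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Algebraic Geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 11--40.

\bibitem{bv} N. Berline and M. Vergne, \emph{Classes caract\'eristiques \'equivariantes. Formule de localisation en cohomologie \'equivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 539--541.

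\bibitem{ber} R. J. Berman, \emph{K-polystability of $\mathbb Q$-Fano varieties admitting K\"ahler-Einstein metrics}, Invent. Math. \textbf{203} (2016), 973--1025.

\bibitem{bro} T. Br\"onnle, \emph{Deformation constructions of extremal metrics}, Ph.D. thesis, Imperial College London, 2011.

\bibitem{cal} E. Calabi, \emph{Extremal K\"ahler metrics II}, Differential Geometry and Complex Analysis, Springer, 1985, 95--114.

\bibitem{csyz} H.-D. Cao, X. Sun, S.-T. Yau and Y. Zhang, \emph{On deformations of Fano manifolds}, Math. Ann. \textbf{383} (2022), 809--836; arXiv:2006.01355.

\bibitem{csz} H.-D. Cao, X. Sun and Y. Zhang, \emph{A Weil-Petersson type metric on the space of Fano K\"ahler-Ricci solitons}, arXiv:2210.15627.

\bibitem{cs} X. Chen and S. Sun, \emph{Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. (2) \textbf{180} (2014), 407--454.

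\bibitem{fut83} A. Futaki, \emph{An obstruction to the existence of Einstein K\"ahler metrics}, Invent. Math. \textbf{73} (1983), 437--443.

\bibitem{fut23} A. Futaki, \emph{Deformations of Fano manifolds with weighted solitons}, arXiv:2305.03544.

\bibitem{fm} A. Futaki and S. Morita, \emph{Invariant polynomials of the automorphism group of a compact complex manifold}, J. Differential Geom. \textbf{21} (1985), 135--142.

\bibitem{gr} H. Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES \textbf{5} (1960), 5--64.

\bibitem{jmr} T. Jeffres, R. Mazzeo and Y. A. Rubinstein, \emph{K\"ahler-Einstein metrics with edge singularities}, Ann. of Math. (2) \textbf{183} (2016), 95--176.

\bibitem{koiso} N. Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. \textbf{73} (1983), 71--106.

\bibitem{ku} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965, 142--154.

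\bibitem{ls} C. LeBrun and S. R. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. \textbf{4} (1994), 298--336.

\bibitem{lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds}, J. Differential Geom. \textbf{2} (1968), 299--312.

\bibitem{mat} Y. Matsushima, \emph{Sur la structure du groupe d'hom\'eomorphismes analytiques d'une certaine vari\'et\'e k\"ahl\'erienne}, Nagoya Math. J. \textbf{11} (1957), 145--150.

\bibitem{mk} J. Morrow and K. Kodaira, \emph{Complex Manifolds}, Holt, Rinehart and Winston, 1971.

\bibitem{pssw} D. H. Phong, J. Song, J. Sturm and B. Weinkove, \emph{The Moser-Trudinger inequality on K\"ahler-Einstein manifolds}, Amer. J. Math. \textbf{130} (2008), 1067--1085.

\bibitem{rst} Y. Rollin, S. R. Simanca and C. Tipler, \emph{Deformation of extremal metrics, complex manifolds and the relative Futaki invariant}, Math. Z. \textbf{273} (2013), 547--568.

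\bibitem{sz10} G. Sz\'ekelyhidi, \emph{The K\"ahler-Ricci flow and K-polystability}, Amer. J. Math. \textbf{132} (2010), 1077--1090.

\bibitem{sz11} G. Sz\'ekelyhidi, \emph{Greatest lower bounds on the Ricci curvature of Fano manifolds}, Compos. Math. \textbf{147} (2011), 319--331; arXiv:0903.5504.

\bibitem{tian87} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem{tian97} G. Tian, \emph{K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

\end{thebibliography}

\end{document}
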